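# Sharp Local Well-Posedness for Inviscid Liquid Crystals with a Free Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional inviscid Lin–Liu system with a free surface and surface tension is locally well-posed in the sense of Hadamard for every $s>5/2$. The velocity and the director lie in $H^s$, and the surface is an arbitrary $H^{s+1}$ graph. The previous result, due to Luo and Yu, needs a flat initial surface, a velocity in $H^{5.5}$, and additional regularity of the director. We also show that neither hypothesis of our theorem can be dropped. Well-posedness fails for $0<s\le 5/2$, and it fails without surface tension, even under the Taylor sign condition.

## 1 Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let a nematic liquid crystal fill the layer $\mathcal D_t=\{(x',x_3):x'\in\mathbb T^2,\ 0<x_3<\eta(t,x')\}$. With $D_t=\partial_t+u\cdot\nabla$, its velocity $u$, pressure $P$ and director $d\in\mathbb S^2$ solve

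$$
D_tu+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d),\qquad \nabla\cdot u=0,\qquad D_td=\Delta d+|\nabla d|^2d, \tag{1.1}
$$

where $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. Put $N=(-\nabla\eta,1)$ and $H(\eta)=-\operatorname{div}(\nabla\eta/|N|)$. The boundary conditions are

$$
\begin{cases}
\eta_t=u\cdot N,\quad P=\sigma H(\eta)+\gamma\eta,\quad N\cdot\nabla d=0&\text{on }x_3=\eta,\\
u_3=0,\quad \partial_3d=0&\text{on }x_3=0.
\end{cases}\tag{1.2}
$$

Here $\sigma\ge0$ is the surface tension and $\gamma\ge0$ is the gravity, so the physical pressure is $P-\gamma x_3$.

### 1.1 History and background

System (1.1) is the inviscid form of the simplified Ericksen–Leslie model of Lin and Liu [14]. The closest work to ours is that of Luo and Yu [16]. They prove existence and uniqueness for (1.1)–(1.2) when $\sigma>0$, $\gamma=0$, $\eta_0\equiv1$, and

$$u_0\in H^{5.5},\qquad \partial_t^kd(0)\in H^{5.5-k}\ \ (k\le3),\qquad \partial_t^4d(0)\in H^1 .$$

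Their proof follows the Lagrangian scheme of Coutand and Shkoller [8], and they point out that this regularity is not optimal. We know of no later improvement.

When $d$ is constant, (1.1) is the Euler system. For $\sigma=0$, under the Taylor sign condition, its free-boundary problem is well-posed for $s>5/2$; see Wang–Zhang–Zhao–Zheng [23] and Ifrim–Pineau–Tataru–Taylor [10]. For $\sigma>0$ and irrotational flows this range is due to Alazard, Burq and Zuily [1], and dispersion lowers it further [9]. With both vorticity and surface tension, the lowest regularity known to us is $H^3$, by Shatah and Zeng [20, 21]; see also the discussion in [17]. Our range therefore appears to be new even for constant $d$.

### 1.2 The description on a fixed domain

Let $\Omega=\mathbb T^2\times(0,1)$, with top $\Gamma$ and bottom $\Gamma_0$. Lemma 2.2 provides a *chart*: a diffeomorphism $\Phi:\Omega\to\mathcal D_t$, affine in $\eta$, such that $\partial_3\Phi$ is normal to the boundary. Set

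$$A=(D\Phi)^{-1},\quad J=\det D\Phi,\quad g=AA^T,\quad a=Jg,\quad \nabla^\Phi=A^T\nabla,$$

$$v=u\circ\Phi,\quad \phi=d\circ\Phi,\quad \mu=D\Phi^Tv,\quad w=A(v-\Phi_t),\quad h=\phi_t+w\cdot\nabla\phi .$$

Incompressibility and the kinematic conditions become

$$\operatorname{div}(a\mu)=0,\qquad (a\mu)^3=\eta_t\text{ on }\Gamma,\qquad (a\mu)^3=0\text{ on }\Gamma_0, \tag{1.3}$$

so that $w^3=0$ on $\partial\Omega$. With $L=1-\operatorname{div}(g\nabla\,\cdot)$ and $b=g\nabla\log J-w$, the evolution equations read

$$\phi_t+L\phi=\mathcal N:=\phi+b\cdot\nabla\phi+|\nabla^\Phi\phi|^2\phi,\qquad \partial_3\phi|_{\partial\Omega}=0, \tag{1.4}$$

$$\mu_t+w\cdot\nabla\mu+\mu_j\nabla w^j+h_l\nabla\phi_l=\nabla\big(\tfrac12|v|^2-\tfrac12|\nabla^\Phi\phi|^2-P\circ\Phi\big). \tag{1.5}$$

### 1.3 Main theorems

For $s>5/2$, let $X^s$ be the set of triples $(\eta,u,d)$ with $\eta>0$,

$$\mathcal A_s:=\|\eta\|_{H^{s+1}}+\|u\|_{H^s}+\|d\|_{H^s}+1/\min\eta<\infty,$$

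$\nabla\cdot u=0$, $u_3=0$ on the bottom, $|d|=1$, and the Neumann conditions for $d$. Its topology is that of $(\eta,v,\phi)\in H^{s+1}\times H^s\times H^s$, which does not depend on the chart. A *solution of class $s$* is a solution in $C([0,T];X^s)$ with $\phi\in L^2_tH^{s+1}$ and $P\circ\Phi\in L^2_tH^1$.

For $s\ge7/2$, the heat equation forces the usual higher compatibility conditions (Definition 3.2). For $s<7/2$, every element of $X^s$ is compatible.

**Theorem 1.1 (Main theorem).** Let $\sigma>0$, $\gamma\ge0$, $s>5/2$, and let $(\eta_0,u_0,d_0)\in X^s$ be compatible. There is $T^*\in(0,\infty]$ with the following properties.

1. For each $T<T^*$, problem (1.1)–(1.2) has a solution of class $s$ on $[0,T]$. It is unique among solutions of any class $s'>5/2$.
2. For every $s_*\in(5/2,s]$, the time $T^*$ is bounded below in terms of $\sigma,\gamma,s_*$ and an upper bound for $\mathcal A_{s_*}(0)$. If $T^*<\infty$, then $\mathcal A_{s_*}(t)\to\infty$ as $t\to T^*$.
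3. If compatible data converge to $(\eta_0,u_0,d_0)$ and $T<T^*$, their solutions eventually exist on $[0,T]$ and converge in $C([0,T];X^s)$.

For $s\in\{7/2,11/2,\dots\}$, convergence of the data is understood as in Definition 3.2.

**Theorem 1.2 (Sharpness).** Let $\gamma\ge0$.

(a) Let $\sigma\ge0$, $0<s\le5/2$ and $\delta,T,K>0$. There is a divergence-free $u_0\in C_c^\infty(\Omega)$ with $\|u_0\|_{H^s}\le\delta$ such that the data $\eta_0=1$, $u_0$ have no weak solution on $[0,T]$ with constant director and

$$\|\eta(t)\|_{H^{s+1}}+\|u(t)\|_{H^s}\le K,\qquad \|u(t)\|_{L^2}\le\|u_0\|_{L^2}.$$

(b) Let $5/2<s\le s'<s+1/2$, $d_*=(\cos x_1,\sin x_1,0)$ and $T_k=k^{-1}\log^2k$. There are smooth irrotational $u_0^k\to0$ in $H^{s'}$ with the following properties. The data $(1,u_0^k,d_*)$ satisfy the Taylor sign condition $-\partial_3(P-\gamma x_3)>\gamma$ on the surface. If $(\eta^k,u^k,d^k)$ solves (1.1)–(1.2) on $[0,T_k]$ with these data and with $0\le\sigma\le k^{-s}$, then

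$$\sup_{t\le T_k}\|\eta^k(t)\|_{H^s}\to\infty .$$

In (a), the $L^2$ bound is a consequence of the energy inequality. In (b), we ask only that the components of each solution lie in $L^\infty_tH^{r}$ for some $r>5/2$.

**Remark.** Part (b) shows that surface tension cannot be replaced by the Taylor sign condition, and that no local bound is uniform as $\sigma\to0$. Its data are admissible in Theorem 1.1 at every index below $7/2$. We do not claim that they satisfy the higher compatibility conditions.

**Remark.** At $s=11/2$, Theorem 1.1 gives the spatial regularity of [16] for compatible data. The bounds of [16] on $\partial_t^4v$ and $\partial_t^5\phi$ need smoother directors, and we do not discuss them. We also do not treat surfaces that are not graphs.

### 1.4 Main difficulties and novelty of this article

**The elastic force on the surface.** The elastic stress loses half a derivative at the boundary. In [16] this is overcome by a cancellation after four time differentiations. We instead identify the offending term. The Neumann condition yields

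$$\eta_{tt}+2u_\alpha\partial_\alpha\eta_t+(u_\alpha u_\beta+\partial_\alpha d\cdot\partial_\beta d)\,\partial_{\alpha\beta}\eta+\sigma G(\eta)H(\eta)=\text{lower-order terms},$$

where $G(\eta)$ is the Dirichlet–Neumann operator. For $\sigma>0$, the elastic term is symmetric to leading order and can be put into the energy. For $\sigma=0$, it has the Kelvin–Helmholtz sign and dominates the Taylor term.

**The regularity of the director.** The force $D_td\cdot\nabla d$ must be time-integrable in $H^s$, although $d_0$ is only in $H^s$. Our chart makes the Neumann condition independent of time. Then $\phi_t$ also solves a homogeneous Neumann problem, and it can be estimated in a Chemin–Lerner space [7].

**Ideas taken from elsewhere.** Iterating on a second-order equation for the height is the method of Sun, Wang and Zhang [22]. The factorization in Lemma 2.4 follows [3, 1]. Energies made of powers of the capillary operator come from [20]. Regularizing charts are used in [13], and slowly growing frequency weights in [12].

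### 1.5 Organization of this article

Section 2 collects tools. Section 3 sets up a fixed-point problem, whose estimates are proved in Sections 4 and 5. Section 6 propagates higher regularity. Section 7 proves uniqueness and completes Theorem 1.1. Section 8 proves Theorem 1.2.

**List of notations.**

1. $\|\cdot\|_r$ is the $H^r$ norm on $\Omega$ or $\mathbb T^3$, and $|\cdot|_r$ is the one on $\mathbb T^2$.
2. $L^qH^r=L^q(0,T;H^r)$ and $CH^r=C([0,T];H^r)$.
3. Greek indices take the values $1,2$, and $\nabla'=(\partial_1,\partial_2)$.
4. $E$ is a Sobolev extension operator from $\Omega$ to $\mathbb T^3$, also bounded on $L^\infty$.
5. $\Pi$ removes the mean of a function on $\mathbb T^2$.
6. $\epsilon=\frac1{20}\min\{1,s-\frac52\}$, $\ s_0=s-2\epsilon$, and $\varrho=\frac32+\epsilon$.

## 2 Preliminary results

### 2.1 Sobolev spaces and paradifferential calculus

Let $\mathcal H^r$ be the Hilbert scale of the Neumann operator $1-\Delta$ on $\Omega$. We recall from [15] that $\mathcal H^r=H^r$ for $-\frac12<r<\frac32$, that $\mathcal H^r=\{f\in H^r:\partial_3f|_{\partial\Omega}=0\}$ for $\frac32<r<\frac72$, and that $\mathcal H^r\subset H^r$ for $r\ge0$.

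A *weight* is a sequence with $\omega_0=1$ and $\omega_j\le\omega_{j+1}\le2^\epsilon\omega_j$. Let $\Delta_j$ be the dyadic blocks on a torus. On $\Omega$ we use $\Delta_jE$, and on $\mathcal H^r$ we use dyadic spectral projections. Define

$$\|f\|_{r,\omega}^2=\sum_j4^{jr}\omega_j^2\|\Delta_jf\|_0^2,\qquad \|f\|_{\tilde L^1H^r_\omega}^2=\sum_j4^{jr}\omega_j^2\|\Delta_jf\|_{L^1L^2}^2 .$$

Then $L^1H^r_\omega\subset\tilde L^1H^r_\omega\subset L^1H^{r'}$ for $r'<r$, and time integration maps $\tilde L^1H^r_\omega$ to $CH^r_\omega$. No constant below depends on $\omega$. Nontrivial weights are needed only in Section 6.

**Lemma 2.1.** A linear operator that is bounded $H^{p+\tau}\to H^{r+\tau}$ for $\tau=\pm2\epsilon$ is bounded $H^p_\omega\to H^r_\omega$. A uniformly bounded time-dependent family of such operators maps $\tilde L^1H^p_\omega$ to $\tilde L^1H^r_\omega$. An operator that is bounded $L^1H^{p+\tau}\to CH^{r+\tau}$ for $\tau=\pm2\epsilon$ maps $\tilde L^1H^p_\omega$ to $CH^r_\omega$. The same holds for the scale $\mathcal H^r$.

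*Proof.* The operator sends block $j$ to block $i$ with norm $\lesssim2^{jp-ir-2\epsilon|i-j|}$, while $\omega_i/\omega_j\le2^{\epsilon|i-j|}$. Apply Young's inequality for sequences. ∎

We use the following standard facts on $\mathbb T^n$, and through $E$ on $\Omega$; see [4, 19] and [2, §2]. Let $T_f$ denote the paraproduct. Then

$$\|ff'-T_ff'\|_r\lesssim\|f\|_p\|f'\|_{p'}\quad\text{if }p+p'>0,\ r\le p,\ r<p+p'-\tfrac n2, \tag{2.1}$$

and $ff'$ obeys the same bound if also $r\le p'$. For $r\ge1$,

$$\|T_ff'\|_{r,\omega}\lesssim\|f\|_{L^\infty}\|f'\|_{r,\omega},\qquad \|ff'-T_ff'\|_{r,\omega}\lesssim\|f\|_{r,\omega}\|f'\|_{L^\infty}. \tag{2.2}$$

With Lemma 2.1 this gives

$$\|ff'\|_{\tilde L^1H^r_\omega}\lesssim\|f\|_{L^\infty L^\infty}\|f'\|_{\tilde L^1H^r_\omega}+\int_0^T\|f\|_{r,\omega}\|f'\|_{L^\infty}\,dt. \tag{2.3}$$

Let $p,q$ be symbols on $\mathbb T^2$, smooth and homogeneous in $\xi\neq0$, of degrees $\ell,\ell'$.

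- $T_p$ has order $\ell$ if $p$ is bounded in $x$. It has order $\ell+1-r$ if $p$ is $H^r$ in $x$, with $0\le r<1$.
- If $p,q$ are $W^{\rho,\infty}$ in $x$, with $0<\rho<2$, then $T_pT_q-T_{p\sharp q}$ has order $\ell+\ell'-\rho$ and $T_p^*-T_{p^*}$ has order $\ell-\rho$. Here $p\sharp q=pq-i\partial_\xi p\cdot\partial_xq$ and $p^*=\bar p-i\partial_\xi\cdot\partial_x\bar p$. The second terms are omitted when $\rho\le1$.
- (Bony) If $\mathcal C$ is smooth and $f\in H^s(\mathbb T^2)$, then $\mathcal C(f)-T_{\mathcal C'(f)}f\in H^{s+\varrho}$.

With the usual low-frequency cutoff, $T_p$ and $T_p^*$ commute with $\Pi$.

### 2.2 Charts that preserve the normal

Fix $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Put $\tilde\eta=\kappa(\delta(1-y_3)\langle D\rangle)\eta$ and

$$\Phi(y)=\big(y'+c_0y_3^2(1-y_3)\nabla'\tilde\eta,\ \ c_0y_3+y_3(2-y_3)(\tilde\eta-c_0)\big).$$

**Lemma 2.2.** For each $K$ there are $c_0,\delta>0$ such that, whenever $\eta>0$ and $|\eta|_{7/2}+1/\min\eta\le K$, the map $\Phi$ is a diffeomorphism of $\overline\Omega$ onto $\{0\le x_3\le\eta\}$, with $J$ bounded below. On $\Gamma$ we have $\Phi=(y',\eta)$ and $\partial_3\Phi=c_0N$. On $\partial\Omega$ we have $g^{3\alpha}=0$. The linear part of $\eta\mapsto\Phi$ is bounded $H^r(\mathbb T^2)\to H^{r+1/2}(\Omega)$ for every $r$.

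*Proof.* The boundary identities follow by differentiation. The mapping property follows from Plancherel's theorem, since the factor $1-y_3$ gains one derivative.

First let $\delta=0$. The horizontal block $B$ of $D\Phi$ is symmetric and equals $I+O(c_0)$. Its Schur complement is

$$c_0+2(1-y_3)(\eta-c_0)+c_0y_3^2(2-y_3)(3y_3-2)\,\nabla\eta\cdot B^{-1}\nabla\eta .$$

For $y_3\ge2/3$ the last term is nonnegative. For $y_3\le2/3$ it is dominated by the second term, if $c_0$ is small. So the complement is at least $c_0$.

As $\delta\to0$, $\tilde\eta\to\eta$ in $C^2(\overline\Omega)$, uniformly in $\eta$. Hence the complement is at least $c_0/2$ for small $\delta$. For each $y_3$ the horizontal part of $\Phi$ is a diffeomorphism of $\mathbb T^2$. After composing with its inverse, the third component increases strictly from $0$ to $\eta$, because its derivative is the Schur complement. ∎

In particular, if $(\eta,\eta_t)\in H^{s+1}\times H^{s-1/2}$, then $A,J,g,a\in H^{s+1/2}$ and $\Phi_t\in H^s$.

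### 2.3 Elliptic estimates

Define $\mathcal S_NF=\nabla\pi$ by $\int_\Omega a\nabla\pi\cdot\nabla\chi=\int_\Omega F\cdot\nabla\chi$ for all $\chi\in H^1$. Define $\mathcal S_D$ in the same way, with $\pi$ and $\chi$ vanishing on $\Gamma$. A superscript $\flat$ refers to $a=I$. Finally, let $\mathcal Qf=(a\nabla q)^3|_\Gamma$, where

$$-\operatorname{div}(a\nabla q)=Jf,\qquad q|_\Gamma=0,\qquad \partial_3q|_{\Gamma_0}=0 .$$

**Lemma 2.3.** Let $D\Phi\in H^\ell$ with $\ell>5/2$. Then $\mathcal S_N$ and $\mathcal S_D$ are bounded on $H^r$ for $-\frac12<r\le\ell$. For $1\le r\le\ell$, the maps $L^{-1}:H^{r-1}\to H^{r+1}$ (with Neumann conditions) and $\mathcal Q:H^{r-1}\to H^{r-1/2}$ are bounded. All of them depend smoothly on $D\Phi$.

*Proof.* Let $\mathcal S$ be either operator. The case $r=0$ is the Lax–Milgram theorem, and $r=1$ is $H^2$ regularity for Lipschitz coefficients. Interpolation and the symmetry of $\mathcal S$ give $-\frac12<r\le1$.

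To pass from $r-1$ to $r$, use $\partial_\alpha\mathcal SF=\mathcal S(\partial_\alpha F-\partial_\alpha a\,\mathcal SF)$ and (2.1), and recover $\partial_3^2\pi$ from the equation. The same argument applies to $L^{-1}$ and $q$. Smooth dependence follows from resolvent identities such as $\mathcal S(a')-\mathcal S(a)=\mathcal S(a')(a-a')\mathcal S(a)$. ∎

We need two operators that do not depend on $\eta$.

- For $\zeta$ of mean zero, $\mathcal F\zeta$ is the gradient of the harmonic function on $\Omega$ with Neumann data $\zeta$ on $\Gamma$ and $0$ on $\Gamma_0$. It is bounded $H^{r-1/2}\to H^r$ for $r\ge0$.
- $\mathcal KF=(F-\mathcal S_D^\flat F)^3|_\Gamma$ is bounded $H^r\to H^{r-1/2}$ for $r>-\frac12$. For $r>\frac12$ this is the trace theorem. For $|r|<\frac12$ it follows from $\langle\mathcal KF,\chi\rangle=\int F\cdot\nabla\chi$, where $\chi$ is extended harmonically with $\partial_3\chi|_{\Gamma_0}=0$. Interpolation gives $r=\frac12$.

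By (1.3), $\eta_t=\mathcal K(a\mu)$.

### 2.4 The capillary operator

Let $G(\eta)f$ be $N\cdot\nabla$ of the harmonic extension of $f$ with Neumann condition on the bottom. This operator is symmetric.

**Lemma 2.4.** There is a symbol $\lambda=\lambda^{(1)}+\lambda^{(0)}$ with the following properties. The part $\lambda^{(1)}\gtrsim|\xi|$ is real and smooth in $(\nabla\eta,\xi)$. The part $\lambda^{(0)}$ has degree zero, is smooth in $(\eta,\nabla\eta,\xi)$, and is affine in $\nabla^2\eta$. Moreover,

$$G(\eta)-\tfrac12(T_\lambda+T_\lambda^*):H^r\to H^{r+\varrho-1},\qquad 0\le r\le s-1,$$

with norm controlled by $|\eta|_{s+1}$.

*Proof.* Let $f\in H^{s-1}$, and let $\chi\in H^{s-1/2}(\Omega)$ be its harmonic extension read in the chart. Then $G(\eta)f=c_0^{-1}\partial_3\chi|_\Gamma$ and

$$\partial_3^2\chi+2p^\alpha\partial_\alpha\partial_3\chi+p^{\alpha\beta}\partial_{\alpha\beta}\chi+e^i\partial_i\chi=0,$$

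with $p\in H^{s+1/2}\subset C^\varrho$ and $e\in H^{s-1/2}\subset C^{\varrho-1}$. We work modulo $\mathcal X=L^2_{y_3}H^{s-5/2+\varrho}$. By (2.1), each product may be replaced by a horizontal paraproduct. Here we pair $p\in L^\infty_{y_3}H^s$ with $\nabla^2\chi\in L^2_{y_3}H^{s-5/2}$, and $e\in L^2_{y_3}H^{s-1/2}$ with $\nabla\chi\in L^\infty_{y_3}H^{s-2}$.

Define $\lambda_\pm=\lambda_\pm^{(1)}+\lambda_\pm^{(0)}$ by

$$\lambda_\pm^{(1)}=-ip^\alpha\xi_\alpha\pm\big(p^{\alpha\beta}\xi_\alpha\xi_\beta-(p^\alpha\xi_\alpha)^2\big)^{1/2},\qquad \lambda_+^{(0)}+\lambda_-^{(0)}=-e^3,$$

$$\lambda_-^{(1)}\lambda_+^{(0)}+\lambda_-^{(0)}\lambda_+^{(1)}=ie^\alpha\xi_\alpha+i\partial_\xi\lambda_-^{(1)}\cdot\nabla'\lambda_+^{(1)}+\partial_3\lambda_+^{(1)} .$$

The symbol $\partial_3\lambda_+^{(0)}$ lies in $L^\infty_{y_3}H^{s-2}\subset L^\infty_{y_3}H^{\varrho-1}$, so its operator has order $2-\varrho$. The other errors in the factorization have the same order. Hence $\Theta=(\partial_3-T_{\lambda_+})\chi\in L^2_{y_3}H^{s-3/2}$ satisfies $(\partial_3-T_{\lambda_-})\Theta\in\mathcal X$.

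Since $\operatorname{Re}\lambda_-^{(1)}\le-c|\xi|$, Gårding's inequality shows that a solution of this equation with zero data and source in $L^2H^r$ lies in $L^2H^{r+1}\cap CH^{r+1/2}$. Apply this to $y_3\Theta$, and then to $y_3^2\Theta$. We get $\Theta|_\Gamma\in H^{s-2+\varrho}$. So, with $\lambda=c_0^{-1}\lambda_+|_\Gamma$, the operator $G-T_\lambda$ maps $H^{s-1}$ to $H^{s-2+\varrho}$. The symbol has the stated form because $p^\alpha=0$ and $\partial_3^j\tilde\eta=0$ $(j\ge1)$ on $\Gamma$.

Since $G$ is symmetric, it follows that $|\langle(T_\lambda-T_\lambda^*)f,f'\rangle|\lesssim2^{j(1-\varrho)}|f|_0|f'|_0$ when $f,f'$ have frequencies of size $2^j$. The operator $T_\lambda-T_\lambda^*$ couples only comparable frequencies, so it has order $1-\varrho$. This proves the case $r=s-1$. Duality gives $r=2-s-\varrho<0$, and interpolation gives the rest. ∎

For a uniformly positive symmetric matrix $B\in H^s(\mathbb T^2)$, set

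$$\mathsf G=\tfrac12(T_\lambda+T_\lambda^*)+K_1\langle D\rangle^{-1},\qquad \mathsf H_B=-\tfrac12\partial_\alpha(T_{B^{\alpha\beta}}+T_{B^{\alpha\beta}}^*)\partial_\beta+K_1 .$$

By Gårding's inequality these symmetric operators are coercive for large $K_1$. By the usual parametrices and duality, they are then isomorphisms of orders $1$ and $2$ on the whole Sobolev scale. The constants depend only on $|\eta|_{s_0+1}$, $|B|_{W^{1,\infty}}$ and the ellipticity.

Let $\mathcal C(p)=p/\sqrt{1+|p|^2}$, and write $\mathsf H=\mathsf H_B$ for $B=\mathcal C'(\nabla\eta)$. Bony's formula gives $H(\eta)-\mathsf H\eta\in H^{s-1+\varrho}$. Together with Lemma 2.4, this yields

$$|G(\eta)H(\eta)-\mathsf G\mathsf H\eta|_{s-1/2+\epsilon}\le C(|\eta|_{s+1}). \tag{2.4}$$

### 2.5 Geometric identities

On the surface put $V=(u_1,u_2)$ and $M^{\alpha\beta}=u_\alpha u_\beta+\partial_\alpha d\cdot\partial_\beta d$. In $\Omega$ put $\Lambda=h-|\nabla^\Phi\phi|^2\phi$, which equals $\Delta^\Phi\phi$ for a solution, and

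$$f=\operatorname{tr}(\nabla^\Phi v)^2+2\nabla^\Phi\phi:\nabla^\Phi\Lambda+|\Delta^\Phi\phi|^2+|\nabla^\Phi\nabla^\Phi\phi|^2 . \tag{2.5}$$

**Lemma 2.5.** Suppose that $(\eta,u,d)$ has the regularity of class $s$, with $v_t\in L^2H^{s-2}$. Suppose it satisfies (1.1)–(1.2), except possibly the boundary condition for $P$. Then $-\Delta P=f\circ\Phi^{-1}$, $\ \partial_3P=0$ on the bottom, and

$$\eta_{tt}+2V\cdot\nabla\eta_t+M:\nabla^2\eta=-N\cdot\nabla P .$$

*Proof.* The first two claims are the divergence of the momentum equation and its third component on the bottom. All traces exist because $s-2>\frac12$.

Applying $\partial_t+V\cdot\nabla$ to $u_3=\eta_t+V\cdot\nabla\eta$ gives $N\cdot D_tu=\eta_{tt}+2V\cdot\nabla\eta_t+V\otimes V:\nabla^2\eta$.

Each field $X=\nabla d_l$ is tangent to the surface. Differentiating $X_3=X_\alpha\partial_\alpha\eta$ along $X$ gives $N\cdot(X\cdot\nabla X)=X_\alpha X_\beta\partial_{\alpha\beta}\eta$. Summing over $l$, we obtain $N\cdot(\nabla\cdot(\nabla d\odot\nabla d))=\partial_\alpha d\cdot\partial_\beta d\,\partial_{\alpha\beta}\eta$. ∎

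For a solution we therefore have

$$\mathcal W:=\eta_{tt}+2V\cdot\nabla\eta_t+M:\nabla^2\eta+G(\eta)(\sigma H(\eta)+\gamma\eta)+\mathcal Qf=0. \tag{2.6}$$

## 3 The reduced system and functional framework

### 3.1 Time derivatives and compatibility

Eliminating the pressure turns the problem into (1.4) together with

$$\eta_t=\mathcal K(a\mu),\qquad \mu_t=\mathcal G-\mathcal S_D(a\mathcal G+a_t\mu), \tag{3.1}$$

$$\mathcal G=D\Phi_t^Tv-D\Phi^T(w\cdot\nabla v)-\Delta^\Phi\phi_l\,\nabla\phi_l-\nabla\big(\tfrac12|\nabla^\Phi\phi|^2+\sigma H(\Phi^3)+\gamma\Phi^3\big).$$

Here $H$ acts on $\Phi^3$ in the horizontal variables.

Let $Y_q^r$ consist of the functions with $\partial_t^jf\in L^qH^{r-2j}$ whenever $r-2j>-\frac12$. For $q=\infty$ we require continuity in time. By (2.1), $Y_\infty^\ell\cdot Y_q^r\subset Y_q^r$ if $\ell>\frac32$ and $r\le\ell$.

**Lemma 3.1.** A solution of class $s$ satisfies

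$$v,\Phi_t,\phi\in Y_\infty^s,\qquad D\Phi\in Y_\infty^{s+1/2},\qquad \phi_t\in Y_2^{s-1},\qquad v_t,\Phi_{tt}\in Y_2^{s-3/2}.$$

If also $\phi_t\in L^1H^{s-1/2}$, then $\phi_t\in Y_1^{s-1/2}$. These norms are controlled by the norms assumed finite.

*Proof.* Suppose that the first $j$ time derivatives of $\mu$, $\phi$ and $D\Phi$ have the stated regularity. The first equation of (3.1) gives the same for $\Phi_t$, and hence one more derivative of $D\Phi$. Each term of $\mathcal G$, $a_t\mu$ and $\mathcal N-L\phi$ is a product of one factor of index $s-2$ and factors of index at least $s-1$. Moreover,

$$\partial_t^j\mathcal S_DF=\mathcal S_D\big(\partial_t^jF-[\partial_t^j,a]\mathcal S_DF\big).$$

So Lemma 2.3 gives one more derivative of $\mu$ and $\phi$. This proves the first two claims.

Differentiating (1.4), we see that $\psi=\phi_t$ solves $\psi_t+L\psi=c_1\nabla\psi+c_2\psi+c_3$, with $c_1,c_2\in Y_\infty^{s-1}$ and $c_3\in Y_\infty^{s-2}$. For $r\le s$, the same induction shows that $\psi\in L^qH^r$ implies $\psi\in Y_q^r$. This gives both claims about $\phi_t$. Finally, $\mathcal G\in Y_2^{s-3/2}$, and (3.1) gives the remaining claim. ∎

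At $t=0$ the same recursion defines formal time derivatives $\phi^{(j)}\in H^{s-2j}$. They depend continuously on the data in $X^s$.

**Definition 3.2.** Data in $X^s$ are *compatible* if, in each chart,

- $\partial_3\phi^{(j)}=0$ on $\partial\Omega$ whenever $s-2j>\frac32$;
- $\phi^{(j)}\in\mathcal H^{3/2}$ if $s-2j=\frac32$.

In the second case, convergence of compatible data includes convergence of this $\phi^{(j)}$ in $\mathcal H^{3/2}$.

These conditions are necessary: a solution of class $s$ satisfies them at every time. The first follows by differentiating $\partial_3\phi=0$. The second follows from Lemma 3.1 and the embedding $L^2\mathcal H^{5/2}\cap H^1_t\mathcal H^{1/2}\subset C\mathcal H^{3/2}$.

### 3.2 The reduced system

Equation (1.5) matters only modulo gradients. We therefore use a vector field $m$ on $\mathbb T^3$ as an unknown. Given $\eta$ with $\int\eta_t=0$, we define

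$$\mu=m+\mathcal S_N(\mathcal F\eta_t-am)\quad\text{in }\Omega. \tag{3.2}$$

Then (1.3) holds automatically. Put $W=Ew$ and

$$\mathcal B(m,W)=(W-T_W)\cdot\nabla m+(m_j-T_{m_j})\nabla W^j-T_{\nabla m_j}W^j .$$

The *reduced system* for $U=(\eta,m,\phi)$ consists of (1.4) and

$$m_t+T_W\cdot\nabla m=-\mathcal B(m,W)-E(h_l\nabla\phi_l),\qquad \Pi\mathcal W=0,\qquad \int\eta_t=0. \tag{3.3}$$

Its initial values are $(\eta,\eta_t,m,\phi)=(\eta_0,u_0\cdot N,E\mu_0,\phi_0)$. We use the norms

$$\mathcal I_\omega(t)=|\eta|_{s+1,\omega}+|\eta_t|_{s-1/2,\omega}+\|m\|_{s,\omega}+\|\phi\|_{s,\omega},$$

$$\mathcal Z_\omega(\phi)=\|\phi\|_{L^\infty H^s_\omega\cap L^2H_\omega^{s+1}}+\|\phi_t\|_{L^2H_\omega^{s-1}\cap\tilde L^1H_\omega^s},$$

$$\mathcal E_\omega^s(U)=\sup_t\mathcal I_\omega+\mathcal Z_\omega(\phi)+\|\eta_{tt}\|_{L^2H^{s-2}}+\|m_t\|_{L^2H^{s-1}} .$$

If $\mathcal E^s_\omega(U)\le R$, then (3.2), its time derivative, and Lemmas 2.1–2.3 give

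$$\|(v,w,\Phi_t)\|_{L^\infty H^s_\omega}+\|(v_t,w_t)\|_{L^2H^{s-3/2}}\le C(R). \tag{3.4}$$

**Lemma 3.3.** A solution of the reduced system with $\mathcal E^s_1<\infty$, continuous in the norms of $\mathcal I_1$, is a solution of (1.1)–(1.2) of class $s$.

*Proof.* By (1.3) at $t=0$, we have $\mu(0)=\mu_0$. The function $|d|^2-1$ has zero initial and Neumann data and solves $(D_t-\Delta)(|d|^2-1)=2|\nabla d|^2(|d|^2-1)$. So it vanishes.

We have $W\cdot\nabla m+m_j\nabla W^j=T_W\cdot\nabla m+\mathcal B+\nabla(T_{m_j}W^j)$. Also, the operator $\mu\mapsto\mu_t+w\cdot\nabla\mu+\mu_j\nabla w^j$ maps gradients to gradients. Hence (1.5) holds with some pressure $\tilde P$.

Let $P$ solve $-\Delta P=f\circ\Phi^{-1}$, with $P=\sigma H+\gamma\eta$ on the surface and $\partial_3P=0$ on the bottom. By Lemma 2.5 and $\Pi\mathcal W=0$, the function $\tilde P-P$ is harmonic, has no flux through the bottom, and has $N\cdot\nabla(\tilde P-P)$ constant on the surface. The divergence theorem forces this constant to vanish. Thus $\nabla\tilde P=\nabla P$. ∎

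### 3.3 The iteration

Let $\bar U=(\bar\eta,\bar m,\bar\phi)$ take the initial values and satisfy $\int\bar\eta_t=0$. Compute $\Phi,v,w$ and all the operators above from $(\bar\eta,\bar m)$. Define $U$, with the same initial values, in three steps.

1. Solve $\phi_t+L\phi=\mathcal N(\bar\phi)$ with $\partial_3\phi|_{\partial\Omega}=0$. Use this new $\phi$ to form $h,\Lambda,f,M$.
2. Solve $m_t+T_W\cdot\nabla m=-\mathcal B(\bar m,W)-E(h_l\nabla\phi_l)$.
3. Solve $\mathcal L\,\Pi\eta=\Pi F$ with $\int\eta=\int\eta_0$.

In the last step, $\mathcal L=\partial_t^2+2T_V\cdot\nabla\partial_t+T_{M^{\alpha\beta}}\partial_{\alpha\beta}+\sigma\mathsf G\mathsf H$ and

$$F=-2(V-T_V)\cdot\nabla\bar\eta_t-(M-T_M):\nabla^2\bar\eta-\sigma\big(GH(\bar\eta)-\mathsf G\mathsf H\bar\eta\big)-\gamma G\bar\eta-\mathcal Qf. \tag{3.5}$$

Fixed points of $\bar U\mapsto U$ solve the reduced system.

Fix a chart with $|\eta_0|_{7/2}+1/\min\eta_0\le K/2$. We write $\mathcal P_0$ for constants that depend only on $s,\sigma,\gamma,K$ and a bound for $\mathcal I_\omega(0)$. Constants $\mathcal P(R)$ and times $T(R)\le1$ may also depend on $R$.

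Suppose that $\mathcal E^s_\omega(\bar U)\le R$ and $T\le T(R)$. Interpolation with the time derivatives shows that $\bar\eta$ stays in the chart and that

$$\sup_t\big(|\bar\eta|_{s_0+1}+\|v\|_{s_0}\big)\le\mathcal P_0. \tag{3.6}$$

Since $s+2\epsilon<s_0+\frac12$, the operators of Lemma 2.3 and multiplication by $A,J,g$ then have norms at most $\mathcal P_0$ on the weighted spaces used below.

**Proposition 3.4.** Let $\frac52<s<\frac{13}4$. If $\mathcal E^s_\omega(\bar U)\le R$ and $T\le T(R)$, then $U$ is well defined and continuous in the norms of $\mathcal I_\omega$, and $\mathcal E^s_\omega(U)\le\mathcal P_0$.

This is proved in Sections 4 and 5.

**Corollary 3.5.** For $\frac52<s<\frac{13}4$, the reduced system has a solution as in Lemma 3.3. Its existence time and its norm $\mathcal E_1^s$ are controlled by $K$ and $\mathcal A_s(0)$.

*Proof.* Consider the set of all $\bar U$ as above with $\mathcal E_1^s(\bar U)\le R$. For large $R$, independent of $T\le1$, it contains

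$$\Big(\cos(t|D|^{3/2})\eta_0+\frac{\sin(t|D|^{3/2})}{|D|^{3/2}}(u_0\cdot N),\ \ E\mu_0,\ \ e^{t\Delta}\phi_0\Big),$$

where $e^{t\Delta}$ is the Neumann semigroup. The set is convex, and it is compact for convergence of $(\bar\eta,\bar\eta_t,\bar m,\bar\phi)$ in $CL^2$. For $R\ge\mathcal P_0$ and $T\le T(R)$, it is mapped into itself.

On this set, convergence implies convergence in the norms of $\mathcal I_1$ at every level below $s$, and of the director in $L^2H^{r}$ for $r<s+1$. It also implies weak convergence of the time derivative of the director, which enters the equations linearly. So we can pass to the limit in the three linear problems. Their solutions are unique, hence the map is continuous. Schauder's theorem gives a fixed point. ∎

## 4 Energy estimate I: Estimate for $\phi$

In this section and the next, $\mathcal E^s_\omega(\bar U)\le R$ and $T\le T(R)$. Unless stated otherwise, $s>5/2$ is arbitrary.

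**Lemma 4.1.** Let $\frac54\le r<\frac{13}4$, with $r=s$ or $r\le s-2$. The Neumann problem $\psi_t+L\psi=F$, $\psi(0)=\psi_0$, has a unique variational solution, and

$$\|\psi\|_{C\mathcal H^r_\omega}+\|\psi_t\|_{L^2\mathcal H_\omega^{r-1}\cap\tilde L^1\mathcal H^r_\omega}\le\mathcal P_0\big(\|\psi_0\|_{\mathcal H^r_\omega}+\|F(0)\|_{\mathcal H_\omega^{r-2}}+\|F_t\|_{L^1\mathcal H_\omega^{r-2}}\big).$$

*Proof.* Since $g^{3\alpha}=0$ on $\partial\Omega$, the self-adjoint operator $L(0)$ has domain $\mathcal H^2$. By interpolation, duality and Lemma 2.3, its Hilbert scale is $\mathcal H^p$ for $-2\le p<\frac72$.

Let $\Pi_j$ be its spectral projection onto $[4^j,4^{j+1})$. A solution of $\Psi_t+L(0)\Psi=S$ satisfies

$$\|\Pi_j\Psi\|_{L^qL^2}\le4^{-j/q}\big(\|\Pi_j\Psi(0)\|_0+\|\Pi_jS\|_{L^1L^2}\big),\qquad q=1,2,\infty .$$

By Lemma 2.1, data in $\mathcal H_\omega^{r-2}$ and sources in $\tilde L^1\mathcal H_\omega^{r-2}$ therefore give solutions in $C\mathcal H_\omega^{r-2}\cap L^2\mathcal H_\omega^{r-1}\cap\tilde L^1\mathcal H^r_\omega$, with constant $\mathcal P_0$. In this space we solve

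$$\Psi_t+L(0)\Psi=(L(0)-L)\Psi-L_t\psi+F_t,\qquad \psi=\psi_0+\int_0^t\Psi,\qquad \Psi(0)=F(0)-L(0)\psi_0 .$$

To bound the right side, let $B\in H^\ell(\Omega)$ with $\ell>\frac32$ and $B^{3\alpha}|_{\partial\Omega}=0$. The form $\int B\nabla\psi\cdot\nabla\chi$ defines a bounded map $\mathcal H^p\to\mathcal H^{p-2}$ for $1\le p\le\ell+1$, $p<\frac72$. This is clear for $p=1$. It follows by integration by parts for $p\ge2$, and by interpolation in between.

Interpolation gives $\|g(t)-g(0)\|_{s-1/2}\le T^{2/3}\mathcal P(R)$. So $L(0)-L$ has small norm from $\tilde L^1\mathcal H^r_\omega$ to $\tilde L^1\mathcal H_\omega^{r-2}$. Next, $L_t:\mathcal H^r_\omega\to\mathcal H_\omega^{r-2}$ has norm at most $\mathcal P(R)$. For $r\le s-2$ this follows from Lemma 2.1. For $r=s$ it holds because $g_t$ lies in the algebra $H_\omega^{s-1}$. Thus $L_t\psi$ gains a factor $T$ in $L^1_t$.

A Neumann series now gives $\Psi$ and the estimate. Integrating in time gives $\psi_t+L\psi=F$. Uniqueness follows from the $L^2$ energy estimate. ∎

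Next, we have

$$\|\mathcal N(\bar\phi)\|_{L^\infty H_\omega^{s-1}}+\|\partial_t\mathcal N(\bar\phi)\|_{L^2H_\omega^{s-2}}\le\mathcal P(R). \tag{4.1}$$

Indeed, the least regular factors in $\partial_t\mathcal N$ are $D^2\Phi_t$, $w_t$ and $\nabla\bar\phi_t$. They lie in $L^2H_\omega^{s-2}$ by (3.4) and the bound on $\mathcal E^s_\omega(\bar U)$, and they are multiplied by elements of $L^\infty H^{s-1}$.

For $s<\frac{13}4$, apply Lemma 4.1 with $r=s$. Then write $\phi=L^{-1}(\mathcal N-\phi_t)$ to bound $\phi$ in $L^2H_\omega^{s+1}$. The contributions of (4.1) carry a factor $T^{1/2}$, so after decreasing $T(R)$,

$$\mathcal Z_\omega(\phi)\le\mathcal P_0. \tag{4.2}$$

## 5 Energy estimate II: Estimate for $m$ and $\eta$

This section applies to every $s>5/2$ for which (4.2) holds.

### 5.1 The sources and the estimate for $m$

By (2.2), (3.4) and (4.2), both $h$ and $\Lambda$ are bounded by $\mathcal P_0$ in $\tilde L^1H^s_\omega\cap L^2H_\omega^{s-1}$. We claim that

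$$\|h_l\nabla\phi_l\|_{\tilde L^1H^s_\omega\cap L^2H^{s-1}}+\|f\|_{\tilde L^1H_\omega^{s-1}\cap L^2H^{s-2}}\le\mathcal P_0. \tag{5.1}$$

The $L^2_t$ bounds follow from (2.1). The $\tilde L^1$ bounds are obtained as follows.

- For $h_l\nabla\phi_l$, use (2.3), with $\nabla\phi\in L^2H^s_\omega$ and $h\in L^2L^\infty$.
- For $\nabla^\Phi\phi:\nabla^\Phi\Lambda$, use (2.3), with $\nabla\phi\in L^\infty H_\omega^{s-1}$ and $\nabla\Lambda\in L^1L^\infty$.
- The last two terms of (2.5) are products of two elements of $L^2H_\omega^{s-1}$.
- The first term of (2.5) contributes $T\mathcal P(R)$.

For Lipschitz $W$, the operator $\partial_t+T_W\cdot\nabla$ is well-posed in every $H^r$, with growth $\exp(C\int\|W\|_{W^{1,\infty}})$ [19]. By (2.2), $\|\mathcal B(\bar m,W)\|_{s,\omega}\le\mathcal P(R)$. Lemma 2.1, (5.1) and the equation therefore give

$$\|m\|_{CH^s_\omega}+\|m_t\|_{L^2H^{s-1}}\le\mathcal P_0 .$$

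### 5.2 The estimate for $\eta$

**Lemma 5.1.** Let $\mathcal L$ be defined with $\mathsf H=\mathsf H_B$. Let $C$ denote constants that depend on $r$, $\sigma$, the ellipticity of $B$, and bounds for $|\bar\eta|_{s_0+1}$, $|B|_{W^{1,\infty}}$ and $|M|_{L^\infty}$. Suppose that

$$\beta(t)=1+|\bar\eta_t|_{s-1/2}+|B_t|_{L^\infty}+|V|_{W^{1,\infty}}+|M|_{W^{1,\infty}}+|M_t|_0\in L^2(0,T).$$

For $r\ge-\frac12$, the Cauchy problem for $\mathcal L\theta=F$ has a solution with $(\theta,\theta_t)\in C(H^{r+3/2}\times H^r)$ and

$$\sup_t\big(|\theta|_{r+3/2}+|\theta_t|_r\big)\le Ce^{C\int\beta}\big(|\theta(0)|_{r+3/2}+|\theta_t(0)|_r+\|F\|_{L^1H^r}\big).$$

Solutions with $(\theta,\theta_t)\in L^\infty(H^{5/2}\times H^1)$ are unique and obey these estimates.

*Proof.* For an integer $n\ge-1$, put $r=1+3n/2$ and $Q_n=\mathsf H(\mathsf G\mathsf H)^n$, so that $Q_{-1}=\mathsf G^{-1}$. This operator has the form $S^*\mathsf HS$ or $S^*\mathsf GS$, with $S$ an isomorphism. Hence it is symmetric and $\langle Q_nf,f\rangle\simeq|f|_r^2$. Up to order $2r-1$, it is a paradifferential operator with a real Lipschitz symbol.

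Write $\mathsf M=T_{M^{\alpha\beta}}\partial_{\alpha\beta}$. For large $K_2$,

$$\mathcal E_n=\langle Q_n\theta_t,\theta_t\rangle+\sigma\langle Q_{n+1}\theta,\theta\rangle+\langle Q_n\mathsf M\theta,\theta\rangle+K_2|\theta|_r^2\simeq|\theta_t|_r^2+|\theta|_{r+3/2}^2 .$$

When we differentiate $\mathcal E_n$, the capillary terms cancel exactly, because $Q_n\mathsf G\mathsf H=Q_{n+1}$. The remaining terms involve the following operators, each with norm at most $C\beta$.

- The symmetric part of $Q_nT_V\cdot\nabla$ has order $2r$.
- The antisymmetric part of $Q_n\mathsf M$ has order $2r+1$.
- The operators $\partial_t\mathsf G$ and $\partial_t\mathsf H$ have orders $1$ and $2$. For $\lambda^{(0)}$ this uses $\nabla^2\bar\eta_t\in L^2(\mathbb T^2)$. Hence $\partial_tQ_n$ has order $2r$ and $\partial_tQ_{n+1}$ has order $2r+3$.
- The operator $\partial_t(Q_n\mathsf M)$ has order $2r+3$, since $M_t\in L^2(\mathbb T^2)$.

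Thus $\mathcal E_n'\le C\beta\mathcal E_n+C|F|_r\mathcal E_n^{1/2}$.

For existence, add $\nu\langle D\rangle^4\theta_t$ to the equation. This problem is solvable by contraction, since all the other spatial terms are then of lower order. By Gårding's inequality, $\langle Q_n\langle D\rangle^4f,f\rangle\ge-C|f|_r^2$, so the estimates are uniform in $\nu\le1$. Let $\nu\to0$ for smooth data, then use density and interpolation in $r$. For solutions in the stated class, the computation with $n=-1$ is justified directly, and this gives the last assertion. ∎

In Step 3 of the iteration, the constant $C$ is at most $\mathcal P_0$ by (3.6). By (3.4), (4.2) and the trace theorem, $M$ is bounded in $L^2H_\omega^{s-1/2}$ and $M_t$ in $L^2H^{s-5/2}$. Hence $\int\beta\le T^{1/2}\mathcal P(R)$.

Now consider (3.5). Since $\nabla\bar\eta_t$ and $\nabla^2\bar\eta$ are bounded, (2.2) and (2.4) bound its first four terms by $T^{1/2}\mathcal P(R)$ in $L^1H_\omega^{s-1/2}$. By (5.1) and Lemma 2.3, the last term is bounded by $\mathcal P_0$ in $\tilde L^1H_\omega^{s-1/2}$. Lemmas 5.1 and 2.1 give

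$$\|\eta\|_{CH_\omega^{s+1}}+\|\eta_t\|_{CH_\omega^{s-1/2}}\le\mathcal P_0 .$$

In the equation for $\eta_{tt}$, the term $\mathcal Qf$ is bounded by $\mathcal P_0$ in $L^2H^{s-3/2}$. All other terms are bounded by $\mathcal P(R)$ in $L^\infty H^{s-2}$. So $\|\eta_{tt}\|_{L^2H^{s-2}}\le\mathcal P_0$. This proves Proposition 3.4. ∎

## 6 A posteriori estimate

For $s>5/2$, let $k\ge1$ be the integer such that $r=s-2k+2\in[\frac54,\frac{13}4)$. Put $\psi=\partial_t^{k-1}\phi$.

**Lemma 6.1.** Let $U$ be a solution as in Lemma 3.3, and let $\omega$ be a bounded weight. Suppose that

$$\mathcal E_1^s(U)+\mathcal I_\omega(t_0)+\|\psi(t_0)\|_{\mathcal H^r_\omega}\le M_0 .$$

Then $\mathcal E^s_\omega(U)+\|\psi\|_{C\mathcal H^r_\omega}\le C$ on $[t_0,t_0+\tau]\cap[0,T]$. The constants $C$ and $\tau>0$ depend on $M_0$, but not on $\omega$ or $t_0$.

*Proof.* Take $t_0=0$, and let $\mathcal P_0$ depend also on $M_0$. The norm $\mathcal E_\omega^s$ on $[0,\tau]$ is finite and continuous in $\tau$. By a continuity argument, it suffices to show that $\mathcal E^s_\omega\le R$ and $\tau\le T(R)$ imply the asserted bound with $C=\mathcal P_0$. For $k=1$ this is Proposition 3.4 and Lemma 4.1. For $k\ge2$, by Section 5, it remains only to prove (4.2) and the bound on $\psi$.

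We have $(\partial_t+L)\partial_t^j\phi=F_j$, where

$$F_j=\partial_t^j\mathcal N+\sum_{i=1}^j\binom ji\operatorname{div}\big(\partial_t^ig\,\nabla\partial_t^{j-i}\phi\big).$$

The function $\mathcal N$ is a polynomial in $b,g,\phi,\nabla\phi$. By Lemma 3.1, each of these factors $p$ satisfies

$$p\in Y_\infty^{s-1},\qquad p_t\in Y_2^{s-2},\qquad p_{tt}\in Y_1^{s-7/2}.$$

Since $s>3$, (2.1) gives $Y_2^{s-2}\cdot Y_\infty^{s-3}\subset Y_1^{s-7/2}$. So $\mathcal N$ has the same three properties. Also $g_t\in Y_\infty^{s-1}$, $g_{tt}\in Y_2^{s-5/2}$ and $\nabla\phi\in Y_2^s$. Therefore, with norms at most $\mathcal P_0$,

$$F_j\in CH^{s-1-2j}\cap L^2H^{s-2j}\quad(1\le j<k),$$

$$F_j,\ \partial_tF_{j-1}\in L^1H^{s+1/2-2j}\quad(2\le j\le k).$$

In particular $F_{k-1}(0)\in H^{r-1}$ and $\partial_tF_{k-1}\in L^1H^{r-3/2}$. Since $r-\frac32>-\frac12$, we have $H^{r-3/2}\subset\mathcal H_\omega^{r-2}$. Moreover $\psi\in L^2\mathcal H^2$ by Lemma 3.1. So Lemma 4.1 bounds $\psi$ in $C\mathcal H^r_\omega$ and gives the case $j=k$ of

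$$\|\partial_t^j\phi\|_{L^2H_\omega^{s+1-2j}\cap\tilde L^1H_\omega^{s+2-2j}}\le\mathcal P_0 .$$

We descend to $j=1$ using $\partial_t^j\phi=L^{-1}(F_j-\partial_t^{j+1}\phi)$. For $j\ge2$, the bounds on $F_j$ have half a derivative to spare. For $j=1$, we use $\|F_1\|_{L^1H_\omega^{s-2}}\le\tau^{1/2}\mathcal P(R)$, which follows from (4.1) and $g_t\in L^\infty H_\omega^{s-1}$. Finally, $\phi=\phi(0)+\int\phi_t$ and $\phi=L^{-1}(\mathcal N-\phi_t)$ give (4.2). ∎

**Proposition 6.2.** Let $\frac52<s_*<\frac{13}4$ and $\bar s\ge s_*$. Take a compact set of compatible data in $X^{\bar s}$. Consider the solutions on a common interval $[0,T]$ given by Corollary 3.5 at level $s_*$. They are of class $\bar s$ and form a precompact subset of $C([0,T];X^{\bar s})$. Their values at time $T$ are precompact as compatible data in the same chart.

*Proof.* Suppose that $\mathcal E_1^s$ is bounded on this family for some $s\in[s_*,\bar s]$. Let $s'=\min\{\bar s,s+\epsilon/2\}$. By Lemma 3.1 and the trace theorem in time, $\psi$ is bounded in $C\mathcal H^r$.

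Assume that the values $(\eta,\eta_t,m,\phi,\psi)(t_0)$ are precompact in

$$H^{s'+1}\times H^{s'-1/2}\times H^{s'}\times H^{s'}\times\mathcal H^{r+s'-s}.$$

This holds at $t_0=0$ by compatibility. These values are then bounded in the level-$s$ norms with some weight $\omega$ such that $2^{-j(s'-s)}\omega_j\to\infty$.

Replace $\omega$ by $\max\{1,\omega/\nu\}$ with $\nu$ large. The weighted norms at $t_0$ then exceed the unweighted ones by at most $1$. Apply Lemma 6.1 to the bounded weights $\min\{\omega,\nu'\}$, and let $\nu'\to\infty$. We obtain a uniform $\omega$-weighted bound on $[t_0,t_0+\tau]$, where $\tau$ depends only on the unweighted level-$s$ bounds.

On this interval the high frequencies are uniformly small at level $s'$. Together with the bounds on time derivatives, this gives continuity and precompactness at level $s'$. It also restores the assumption at $t_0+\tau$.

Finitely many steps cover $[0,T]$. The last two terms of $\mathcal E_1^{s'}$ are bounded through the equations, as in Section 5. Since $\epsilon$ does not decrease with $s$, finitely many repetitions reach $\bar s$. ∎

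## 7 Uniqueness of the solution

**Proposition 7.1.** Take two solutions of class $s>5/2$ on $[0,T]$, written in a common chart, and let $\delta$ denote their difference. Then

$$\sup_t\big(|\delta\eta|_2+\|\delta v\|_1+\|\delta\phi\|_2\big)\le C\big(|\delta\eta|_2+\|\delta v\|_1+\|\delta\phi\|_2\big)\big|_{t=0},$$

where $C$ depends on $T$ and the class-$s$ norms of the two solutions.

*Proof.* Let $Z=\operatorname{div}(a\nabla\phi)=J\Lambda$, $\ \varpi=\operatorname{curl}\mu$, and $\mathbb P=1-\mathcal S_N^\flat$. Put

$$Y^2=|\delta\eta|_2^2+|\delta\eta_t|_{1/2}^2+\|\mathbb P\delta\mu\|_0^2+\|\delta\varpi\|_0^2+\|\delta\phi\|_0^2+\|\delta Z\|_0^2,$$

and $\beta=1+\|\phi_1\|_{s+1}+\|\phi_2\|_{s+1}\in L^2(0,T)$. All products below are estimated by (2.1).

*Elliptic bounds.* We have $\|\delta a\|_{3/2}+\|\delta\Phi_t\|_1\lesssim Y$. The flat div–curl estimate gives $\|\mathbb P\delta\mu\|_1\lesssim Y$. Formula (3.2) holds with $m=\mathbb P\mu$. Applying Lemma 2.3 to it and to the definition of $Z$, we get

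$$\|(\delta\mu,\delta v,\delta w)\|_1+\|\delta\phi\|_2\lesssim Y .$$

Since $\phi_t=J^{-1}Z-w\cdot\nabla\phi+|\nabla^\Phi\phi|^2\phi$, it follows that

$$\|\delta\phi_t-J_1^{-1}\delta Z\|_1\lesssim\beta Y,\qquad \|\delta(h_l\nabla\phi_l)\|_1+\|\delta f\|_0\lesssim\|\nabla\delta Z\|_0+\beta Y. \tag{7.1}$$

*The director.* For $\chi\in H^1$, the Neumann condition gives

$$\langle Z_t,\chi\rangle=-\int(a\nabla\phi_t+a_t\nabla\phi)\cdot\nabla\chi .$$

Take the difference, set $\chi=\delta Z$, and use (7.1). This yields

$$\frac d{dt}\big(\|\delta Z\|_0^2+\|\delta\phi\|_0^2\big)+c\|\nabla\delta Z\|_0^2\lesssim\beta^2Y^2. \tag{7.2}$$

*The vorticity.* By (1.5), $\partial_t\mathbb P\mu=\mathbb P(w\times\varpi-h_l\nabla\phi_l)$ and

$$\varpi_t+w\cdot\nabla\varpi=\varpi\cdot\nabla w-\varpi\operatorname{div}w-\operatorname{curl}(h_l\nabla\phi_l).$$

The field $w_1$ is Lipschitz and tangent to $\partial\Omega$, and $H^1\cdot H^{s-2}\subset L^2$. So the $L^2$ estimate gives

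$$\|\mathbb P\delta\mu\|_0+\|\delta\varpi\|_0\lesssim Y(0)+\int_0^t\big(\beta Y+\|\nabla\delta Z\|_0\big). \tag{7.3}$$

*The surface.* We have $\delta H=-\operatorname{div}(B\nabla\delta\eta)$, where $B=\int_0^1\mathcal C'(\nabla\eta_2+\tau\nabla\delta\eta)\,d\tau\in H^s$. Hence $|\delta H-\mathsf H_B\delta\eta|_{3/2}\lesssim Y$. Lemma 2.4 with $r=0$ then gives

$$|G(\eta_1)\delta H-\mathsf G_1\mathsf H_B\delta\eta|_{1/2}\lesssim Y .$$

The gradient of the harmonic extension of $\sigma H(\eta_2)+\gamma\eta_2$ lies in $H^{s-3/2}$, and $H^{3/2}\cdot H^{s-3/2}\subset H^1$. So Lemma 2.3 and (7.1) give

$$|(\delta G)(\sigma H(\eta_2)+\gamma\eta_2)|_{1/2}+|\delta(\mathcal Qf)|_{1/2}\lesssim\beta Y+\|\nabla\delta Z\|_0 .$$

The remaining terms in the difference of (2.6) are

$$(V_1-T_{V_1})\cdot\nabla\delta\eta_t,\quad (M_1-T_{M_1}):\nabla^2\delta\eta,\quad \delta V\cdot\nabla\partial_t\eta_2,\quad \delta M:\nabla^2\eta_2,\quad \gamma G(\eta_1)\delta\eta .$$

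Each is $O(\beta Y)$ in $H^{1/2}$, because $s-2>\frac12$. The hypotheses of Lemma 5.1 hold by Lemma 3.1. With $r=\frac12$, it bounds $|\delta\eta|_2+|\delta\eta_t|_{1/2}$ by the right side of (7.3).

Combining these bounds with (7.2), we get $Y(t)^2\lesssim Y(0)^2+\int_0^t\beta^2Y^2$. Grönwall's inequality finishes the proof. ∎

*Proof of Theorem 1.1.* It is enough to consider $s_*<\frac{13}4$. Corollary 3.5, Lemma 3.3 and Proposition 6.2 give a solution of class $s$ for a time that depends only on a bound for $\mathcal A_{s_*}(0)$. It is unique by Proposition 7.1. It is compatible at every time, so the construction can be restarted. This proves parts 1 and 2.

For a convergent sequence of data, Proposition 7.1 gives convergence of the solutions in a weak norm. Proposition 6.2 gives precompactness in $C_tX^s$. This proves part 3 on a short interval. For general $T<T^*$, fix a chart valid near the whole trajectory and repeat the argument finitely many times. ∎

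## 8 Sharpness

### 8.1 The threshold $s=5/2$

We use two results on the Euler equations in $\mathbb R^3$.

- For $0<s<5/2$ and $\varepsilon>0$, there is a divergence-free $U_0\in C_c^\infty$ with $\|U_0\|_{H^s}\le\varepsilon$ whose smooth solution satisfies $\|U(t)\|_{\dot H^s}\ge1/\varepsilon$ at some time $t\le\varepsilon$ (X. Luo [18, Theorem 1.1]).
- There is a divergence-free $U_0\in H^{5/2}$ that has no solution in $L^\infty(0,T;H^{5/2})$ for any $T>0$ (Bourgain–Li [5], Jeong–Kim [11]). By scaling, $U_0$ may be taken arbitrarily small.

*Proof of Theorem 1.2(a).* Suppose that the claim fails for some $\delta,T,K$. Take a small $U_0$ as above, and divergence-free $U_0^j\in C_c^\infty$ converging to it in $H^s$. Let $x_0=(0,0,\frac14)$. If $\lambda_j\to\infty$ fast enough, the data

$$u_0^j=\lambda_j^{3/2-s}U_0^j(\lambda_j(x-x_0))$$

are supported in $\Omega$ and have $H^s$ norm at most $\delta$. Let $(\eta^j,u^j)$ be the corresponding solutions.

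Since $\eta_t=-\partial_\alpha\int_0^\eta u_\alpha\,dx_3$, we have $|\eta_t^j|_{-1}\lesssim\|u_0^j\|_0\to0$. By interpolation, $\eta^j\to1$ uniformly. Hence

$$U^j(t,x)=\lambda_j^{s-3/2}u^j(\lambda_j^{s-5/2}t,\ x_0+x/\lambda_j)$$

solves the Euler equations for $t\le T$ and $|x|<\lambda_j/8$. These fields are bounded in $H^s$ and are weakly equicontinuous in time. So a subsequence converges in $C_tL^2_{\rm loc}$ to a weak solution $U$ on $\mathbb R^3$ with

$$U(0)=U_0,\qquad \|U(t)\|_{L^2}\le\|U_0\|_{L^2},\qquad \|U(t)\|_{\dot H^s}\le CK .$$

For $s=5/2$ this is already a contradiction. For $s<5/2$, weak–strong uniqueness [6] identifies $U$ with the smooth solution, and we reach a contradiction when $\varepsilon$ is small. ∎

### 8.2 The need for surface tension

*Proof of Theorem 1.2(b).* Let $\chi=c_k\cosh(kx_3)\cos(kx_1)$, normalized so that $\|\nabla\chi\|_{L^2(\Omega)}=1$. Fix $\beta\in(s',s+\frac12)$. Put $\varepsilon=k^{-\beta}$ and $u_0^k=\varepsilon\nabla\chi$. Then $\|u_0^k\|_{s'}\lesssim k^{s'-\beta}\to0$.

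At $t=0$ we have $-\Delta P=|\nabla u_0^k|^2$, with $P$ constant on the top and $\partial_3P=0$ on the bottom. Hopf's lemma gives the Taylor sign condition.

Suppose that $|\eta^k|_s$ stays bounded on $[0,T]$, $T=T_k$, along a subsequence. Drop the index $k$. Put $\zeta=\eta-1$, $z=d-d_*$, $e=\partial_1d_*$ and $h=D_td$. From now on, interior norms and integrals are taken over $\mathcal D_t$.

*Step 1: the perturbation is small.* We use the basic energy law (see [16, §1.4]):

$$\frac d{dt}\Big(\tfrac12\|u\|_0^2+\tfrac12\|\nabla d\|_0^2+\int_{\mathbb T^2}\big(\sigma|N|+\tfrac\gamma2\eta^2\big)\Big)=-\|h\|_0^2 .$$

It gives $|\zeta|_{-1}\lesssim T$. So $\eta\to1$ in $C^1$, and all trace constants are uniform.

The volume is conserved, so the surface terms in the energy are smallest at $\eta=1$. Since $\partial_1e=-d_*$ and $2d_*\cdot z=-|z|^2$, integration by parts gives

$$\|\nabla d\|_0^2=|\Omega|+\|\nabla z\|_0^2-\|z\|_0^2-2\int_{\mathbb T^2}\partial_1\zeta\,(e\cdot z)|_{x_3=\eta}.$$

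Let $Q=\sup_{t\le T}\big(\|u\|_0+\|z\|_1+|\zeta|_{1/2}\big)+\|h\|_{L^2L^2}$. From $D_tz=h-u_1e$ we get $\|z\|_0\lesssim T^{1/2}Q$. The energy law therefore yields $Q\lesssim\varepsilon+\sup_t|\zeta|_{1/2}$.

The normal trace theorem gives $|\zeta|_{-1/2}\lesssim TQ$. Interpolating with the bound on $|\zeta|_s$, we get $|\zeta|_{1/2}\lesssim(TQ)^{(s-1/2)/(s+1/2)}$. Since $\varepsilon\le T^{s-1/2}$, we conclude that

$$Q\lesssim T^{s-1/2},\qquad |\zeta|_r\lesssim T^{s-r}\quad(-\tfrac12\le r\le s). \tag{8.1}$$

In particular, $k^{3/2}Q\le1$ and $|\zeta|_{L^\infty}+|\zeta|_1\le1/k$ for large $k$. Thus, in $\mathcal D_t$,

$$\|\nabla^j\chi\|_{L^\infty}\lesssim k^{j-1/2},\qquad \|\nabla^j\chi\|_0\lesssim k^{j-1}.$$

*Step 2: a harmonic moment grows.* Let $I(t)=\int\chi$. Then $I'=\int u\cdot\nabla\chi$, $\ I(0)=0$ and $I'(0)=\varepsilon$. The momentum equation gives

$$I''=\int(u\otimes u+\nabla d\odot\nabla d):\nabla^2\chi-\int_{\mathbb T^2}(\sigma H+\gamma\zeta)\,N\cdot\nabla\chi .$$

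The boundary integral is $O(\sigma k^{1/2}+Q)$, because $|N\cdot\nabla\chi|_{-1/2}\lesssim\|\nabla\chi\|_0$. Next,

$$(\nabla d\odot\nabla d):\nabla^2\chi=(\nabla z\odot\nabla z):\nabla^2\chi+2(e\cdot\partial_jd)\,\partial_j\partial_1\chi+k^2\chi .$$

The terms quadratic in $u$ or $z$ contribute $O(k^{3/2}Q^2)=O(Q)$. By the Neumann condition and $\Delta d=h-|\nabla d|^2d$,

$$\int(e\cdot\partial_jd)\,\partial_j\partial_1\chi=\int\big(d_*\cdot\partial_1z+|\nabla d|^2\,e\cdot z-e\cdot h\big)\partial_1\chi .$$

The first two terms on the right are $O(Q)$. For the third, use $e\cdot h=D_t(e\cdot z)+u_1\,d_*\cdot d$. With $I_1=\int(e\cdot z)\,\partial_1\chi$, this gives $\int(e\cdot h)\,\partial_1\chi=I_1'+O(Q)$. Integrating by parts in $x_1$ shows that

$$|I_1|\lesssim Q/k+k^{-1/2}|\zeta|_1Q\lesssim Q/k .$$

Therefore $S=I'+kI+2I_1$ satisfies

$$S(0)=\varepsilon,\qquad |S'-kS|\lesssim Q+\sigma k^{1/2}\lesssim T^{s-1/2}.$$

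Since $\beta<s+\frac12$, we have $k^{-1}T^{s-1/2}=o(\varepsilon)$. Hence

$$S(T)\ge\tfrac12\varepsilon e^{kT}=\tfrac12k^{-\beta}e^{\log^2k}\to\infty .$$

On the other hand, $|S(T)|\lesssim(1+kT)Q\to0$ by (8.1). This contradiction proves the theorem. ∎
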